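\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\pool}{\mathrm{pool}}
\newcommand{\body}{\mathrm{body}}
\newcommand{\block}{\mathrm{block}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\MA}{\mathrm{MA}}

\title{PSPACE-Hardness of Approximating Littlestone's Dimension \\ and of Near-Optimal Online Learning}
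\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of approximating Littlestone's Dimension, and of learning with an approximately optimal number of mistakes, when the concept class is described by a circuit of size $N$. In this model, VC Dimension can be approximated to within a factor of two in AM (Mossel and Umans, 2002), while Littlestone's Dimension is PSPACE-complete to compute exactly (Schaefer, 2000).

We prove that Littlestone's Dimension is PSPACE-hard to approximate to within $N^{1-\eps}$ for every $\eps>0$, which is essentially the largest factor possible. We then show that a polynomial-time online learner whose mistake bound is within $N^{1-\eps}$ of the optimum exists if and only if $\BPP=\PSPACE$. This settles the circuit version of a question of Frances and Litman, reiterated by Manurangsi. Gaps of $d$ versus $d^C$, for every constant $C$, remain PSPACE-hard on classes that have VC Dimension one and polynomial-time empirical risk minimization.
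\end{abstract}

\section{Introduction}

The number of samples needed to PAC learn a concept class is determined by its VC Dimension~\cite{VC71,Han16}, and the number of mistakes needed to learn it online equals its Littlestone's Dimension~\cite{Lit88}. In order to judge whether a class can be learned, a rough estimate of these quantities is usually enough. It is thus natural to ask whether estimating them is easier than computing them.

The answer depends on how the class is presented. In the \emph{explicit model}, the input is the full binary matrix of the class, of size $n$. Both dimensions can then be computed in time $n^{O(\log n)}$, and both are LOGNP-hard~\cite{PY96,FL98}. Improving on~\cite{MR17}, Manurangsi~\cite{Man23} gave a reduction from an unbalanced biclique problem that handles the two dimensions at once. It rules out polynomial-time $o(\log n)$-approximation under either Gap-ETH or the Strongish Planted Clique Hypothesis. (The former assumption has since been refuted, along with ETH~\cite{Ant26,OAI26}.)

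Most classes studied in learning theory have exponentially many concepts and points, and come with a rule for evaluating a concept on a point. This is captured by the \emph{circuit model}, also called the implicit model, which is the subject of this paper. The input is a circuit $Q$ of size $N$, and the class is $\C_Q=\{Q(a,\cdot)\}_a$. Schaefer showed that exact computation is $\Sigma_3^p$-complete for VC Dimension~\cite{Sch99} and PSPACE-complete for Littlestone's Dimension~\cite{Sch00}. For VC Dimension, approximation is well understood, and it does help. Mossel and Umans~\cite{MU02} proved that every factor below two is $\Sigma_3^p$-hard, that factor two is achievable in AM, and that factor $N^{1-\eps}$ is AM-hard. To our knowledge, the corresponding problem for Littlestone's Dimension has remained open.

\begin{question}\label{q:approx}
Is approximating Littlestone's Dimension easier than computing it? For instance, can it be done in AM, or anywhere in the polynomial hierarchy $\PH$?
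\end{question}

A reduction that treats both dimensions together, as the one in~\cite{Man23} does, is of no use against such algorithms. Its YES instances have large VC Dimension, which can be certified in AM.

The second question is about learning itself. Frances and Litman~\cite{FL98} showed, in the explicit model, that an efficient learner with the \emph{optimal} mistake bound exists if and only if Littlestone's Dimension can be computed efficiently. As Manurangsi~\cite{Man23} points out, their argument does not tolerate any approximation, and the hard instances of~\cite{Man23} come with an efficient learner. The following question, which goes back to~\cite{FL98}, is left open there.

\begin{question}\label{q:learn}
Is there an efficient online learner whose mistake bound is approximately optimal for every given class?
\end{question}

\subsection{Our Contributions}\label{sec:contrib}

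We answer both questions in the circuit model, with essentially optimal factors and under assumptions that are also necessary. Our first result is that approximation does not help.

\begin{theorem}\label{thm:inapprox}
For every constant $\eps\in(0,1/2)$, it is PSPACE-hard to distinguish, given a circuit $Q$ of size $N$, between $\Ldim(\C_Q)\ge N^{1-\eps}$ and $\Ldim(\C_Q)\le N^{\eps}$.
\end{theorem}

Since $\Ldim(\C_Q)\le\log|\C_Q|\le N$, the exponent of the resulting inapproximability factor cannot be improved. Our second result is an equivalence in the spirit of Frances and Litman that survives an approximation factor of $N^{1-\eps}$. Here an \emph{efficient learner} is a randomized polynomial-time online algorithm that is given $Q$. Its predictions need not come from the class.

\begin{theorem}\label{thm:learn}
For every constant $\eps\in(0,1)$, the following are equivalent.
\begin{enumerate}
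\item[(i)] $\BPP=\PSPACE$.
\item[(ii)] Some efficient learner has mistake bound at most $\Ldim(\C_Q)+1$ for every $Q$.
\item[(iii)] Some efficient learner has mistake bound at most $N^{1-\eps}\cdot(\Ldim(\C_Q)+1)$ for every $Q$.
\end{enumerate}
Moreover, if (iii) holds for a learner with an oracle in $\PH$, then $\PH=\PSPACE$.
\end{theorem}

The halving algorithm can be implemented with an NP oracle so that it makes $O(N)$ mistakes~\cite{BCG96}. By Theorem~\ref{thm:learn}, no oracle in $\PH$ leads to a substantially better ratio unless $\PH=\PSPACE$. PAC learning is very different in this respect: an NP oracle suffices to attain the optimal sample complexity up to a constant factor~\cite{Han16}. We also obtain an analogous result for regret in the agnostic setting (Corollary~\ref{cor:regret}).

The gaps become nearly exponential if the PSPACE-complete problem TQBF (deciding a quantified Boolean formula of size $n$) has no subexponential-time algorithm. The assumption in the first item below is implied by the Satisfiability Hypothesis~\cite{SH90}, and is not affected by the refutation of ETH.

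\begin{theorem}\label{thm:exp}
For all constants $\eps,\delta\in(0,1)$, there is a constant $C$ for which the following hold.
\begin{enumerate}
\item If TQBF cannot be solved in time $O(2^{n^\delta})$, then no polynomial-time algorithm distinguishes between $\Ldim(\C_Q)\ge N^{1-\eps}$ and $\Ldim(\C_Q)\le\log^C N$.
\item If TQBF cannot be solved in time $O(2^{n^\delta})$ with any constant number of alternations, then no efficient learner with an oracle in $\PH$ has mistake bound $O(N^{1-\eps})$ on all classes with $\Ldim(\C_Q)\le\log^C N$. In particular, no such learner has mistake bound $2^{d^{o(1)}}$, where $d=\Ldim(\C_Q)$.
\end{enumerate}
\end{theorem}

For comparison, $2^{O(d)}$ mistakes can be achieved with an oracle for empirical risk minimization (ERM)~\cite{AAD23,KS24}. Finally, the hardness has nothing to do with the difficulty of fitting data. It persists on classes for which PAC learning is easy both statistically and computationally.

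\begin{theorem}\label{thm:vc1}
For every constant $C>1$, it is PSPACE-hard to distinguish, given $Q$ and an integer $d\ge 2$, between $\Ldim(\C_Q)\ge d^C$ and $\Ldim(\C_Q)\le d$, by a reduction whose classes have VC Dimension at most one and a polynomial-time ERM algorithm. Unless $\PH=\PSPACE$, no efficient learner, even with an oracle in $\PH$, has mistake bound $\poly(\Ldim(\C_Q))$ on all classes produced by these reductions.
\end{theorem}

Earlier computational lower bounds for online learning are of a different nature. Blum's separation from PAC learning~\cite{Blu94} assumes one-way functions, and the bounds in~\cite{HK16,KS24} concern learners that see the class only through an oracle. Blanc, Koch, Strassle and Tan~\cite{BKST25} base computational-statistical gaps on NP-hardness, so an NP oracle removes those gaps.

\subsubsection{Reduction from Quantified Boolean Formulas}

All four theorems rest on one construction. We use the following name for its target problem.

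\begin{definition}[$(D,r)$-Gap $\Ldim$ Problem]
Given a circuit $Q$, the goal is to tell apart
\begin{itemize}
\item (YES) $\Ldim(\C_Q)\ge D$, and
\item (NO) $\Ldim(\C_Q)\le r$.
\end{itemize}
\end{definition}

The construction makes the dimension in the YES case as large as we wish, at a nearly linear cost in size. The dimension in the NO case grows only polylogarithmically.

\begin{theorem}\label{thm:main-red}
For every $\eps>0$, there are a constant $c$ and a deterministic algorithm that, given a quantified Boolean formula $\Phi$ of size $n\ge2$ and an integer $D\ge2$, runs in time $\poly(n,D)$ and outputs a circuit $Q$ of size $N$ with $D\le N\le D^{1+\eps}(n\log D)^c$, such that
\begin{itemize}
\item (Completeness) if $\Phi$ is true, then $\Ldim(\C_Q)\ge D$;
\item (Soundness) if $\Phi$ is false, then $\Ldim(\C_Q)\le(n\log D)^c$.
\end{itemize}
\end{theorem}

We borrow several tools. The use of interactive proofs for PSPACE-hardness of approximation originates with Condon, Feigenbaum, Lund and Shor~\cite{CFLS97}. We rely on the arithmetization behind $\mathrm{IP}=\PSPACE$~\cite{LFKN92,Sha92,She92}, on the standard device of checking many evaluations along one curve (see e.g.~\cite{ALMSS98}), and on the expanders of Guruswami, Umans and Vadhan~\cite{GUV09}. Dispersers also appear in the work of Mossel and Umans~\cite{MU02}. The last step in the proof of Theorem~\ref{thm:learn} adapts the bootstrapping argument of~\cite{IW01,TV07}. Our contribution is a way of nesting the rounds of the proof system so that a cheating prover cannot gain dimension, even though he is free to choose the verifier's challenges.

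\subsection*{Organization}
Section~\ref{sec:prelim} collects definitions and the facts we need about arithmetization. Section~\ref{sec:red} contains the proof of Theorem~\ref{thm:main-red}. We apply it to approximation in Section~\ref{sec:approx} and to learning in Section~\ref{sec:learn}. Section~\ref{sec:vc1} treats classes of VC Dimension one, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base two. A circuit $Q$ takes two strings, an \emph{index} $a$ and a \emph{point} $x$. We write $c_a(x)=Q(a,x)$ and $\C_Q=\{c_a\}_a$. The size $N$ of $Q$ counts all gates, including the inputs.

\subsection{Littlestone's Dimension and Online Learners}

An online learner receives points one at a time, predicts the label of each, and is then shown the true label. A sequence of labeled points is \emph{realizable} if some concept in the class agrees with all of it. The \emph{mistake bound} of a learner on a class is the supremum, over realizable sequences, of its expected number of wrong predictions.

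\begin{definition}[Littlestone's Dimension~\cite{Lit88}]
A class $\C$ \emph{shatters a tree of depth $D$} if there are points $x_\tau$, one for each binary string $\tau$ of length less than $D$, such that for every $\sigma\in\{0,1\}^D$ some $c\in\C$ has $c(x_{\sigma_1\cdots\sigma_{t-1}})=\sigma_t$ for all $t\in[D]$. The largest such $D$ is denoted by $\Ldim(\C)$.
\end{definition}

Littlestone~\cite{Lit88} proved that $\Ldim(\C)$ is the least mistake bound of a deterministic learner with unlimited computation. It is attained by the \emph{Standard Optimal Algorithm}, which predicts the label that leaves the consistent subclass of larger dimension. The VC Dimension of $\C$ is the largest size of a set of points on which $\C$ realizes every labeling. An \emph{ERM algorithm} takes a list of labeled points and returns the index of a concept with the fewest errors on it.

An \emph{efficient learner} is a randomized online learner that receives $Q$ and spends time $\poly(N,t)$ on its $t$-th prediction. By clocking it, we may assume that this time bound holds on non-realizable sequences too.

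\subsection{Arithmetization}

A quantified Boolean formula \emph{of size $n$} is a fully quantified 3CNF formula with $n$ variables and at most $n$ clauses. Any formula can be padded to a larger size. Throughout, $R=n(n+1)$, and $z^{i\leftarrow b}$ is the vector $z$ with its $i$-th coordinate replaced by $b$.

\begin{lemma}[\cite{Sha92,She92}]\label{lem:arith}
For every formula $\Phi$ of size $n$, there are $f_0,\dots,f_R\in\F_2[Z_1,\dots,Z_n]$ of total degree at most $3n$ with the following properties.
\begin{enumerate}
\item $f_0$ is the constant $1$ if $\Phi$ is true, and the constant $0$ otherwise.
\item $f_R$ has an arithmetic formula of size $O(n)$.
\item For each $j<R$, there are $i=i(j)\in[n]$ and $\psi_j(Y,A,B)\in\{AB,\ A+B+AB,\ (1+Y)A+YB\}$ such that
\[
f_j(Z)=\psi_j\big(Z_i,\ f_{j+1}(Z^{i\leftarrow0}),\ f_{j+1}(Z^{i\leftarrow1})\big).
\]
\end{enumerate}
The formula for $f_R$ and all $i(j),\psi_j$ can be computed from $\Phi$ in polynomial time.
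\end{lemma}

Here $f_R$ is the product of the degree-three polynomials representing the clauses. The three choices of $\psi_j$ implement $\forall$, $\exists$, and linearization in $Z_i$. Going from the innermost quantifier outwards, one linearizes all $n$ variables and then applies the quantifier.

\section{Reducing TQBF to Littlestone's Dimension}\label{sec:red}

We begin with an informal account of the proof of Theorem~\ref{thm:main-red}. A first attempt is to let concepts be transcripts of the interactive proof for $\Phi$. A point consists of a partial transcript and a prover message, and its label is the next random bit of the verifier. If $\Phi$ is true, the honest prover gives a shattered tree whose depth is the number of random bits. However, soundness fails badly. A single lucky challenge turns the prover's false claim into a true one, and the transcripts that contain this challenge still have almost full dimension. It does not matter how unlikely the challenge is.

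The first remedy is never to discard a claim. All claims are kept in a \emph{pool}, and each round derives new claims from the entire pool. A lucky challenge now erases nothing, while any other challenge produces a false claim about a later polynomial in the sequence $f_0,\dots,f_R$. Since claims about $f_R$ can be checked directly, all but about $R$ challenges must be lucky, and lucky challenges contribute little dimension because there are few of them. With $T$ rounds of $e$-bit challenges, the dimension is $Te$ in the YES case and roughly $T+Re$ in the NO case. This is at best a quadratic gap.

The second remedy is to nest the rounds. The challenge of a round is taken to be the \emph{whole transcript} of $T$ shorter rounds, and so on for $L$ layers. We convert these long challenges into elements of one small field, which allows all layers to share a single pool. As a result, only about $R$ rounds \emph{per layer} can have an unlucky challenge, and the gap becomes $T^L$ versus roughly $TLR$.

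\subsection{Some Helpful Lemmas}

The first lemma describes a single round. Let $E$ be a positive integer, let $\Delta=6n^2E$, and let $\F$ be a field of characteristic two with more than $\Delta$ elements. Fix distinct elements $\alpha_{t,i,b}\in\F$ for $t\in[E]$, $i\in[n]$ and $b\in\{0,1\}$.

A \emph{record} is a pair $(z,v)$ with $z\in\F^n$ and $v=(v_0,\dots,v_R)\in\F^{R+1}$. It stands for the claims $f_j(z)=v_j$. Its \emph{level} is the largest $j$ with $v_j\ne f_j(z)$. If there is no such $j$, the record is \emph{true} and has level $-1$. A \emph{pool} is a nonempty list $(z_1,v_1),(z_2,v_2),\dots$ of at most $E$ records, and its level is the maximum level of its records.

A \emph{message} is a pair $M=(\gamma,p)$, where $\gamma\in\F[X]^n$ has degree less than $2nE$ and $p=(p_0,\dots,p_R)\in\F[X]^{R+1}$ has degree at most $\Delta$. For $\rho\in\F$, we write $M(\rho)$ for the record $(\gamma(\rho),p(\rho))$. The message is \emph{valid} for a pool if every record $(z_t,v_t)$ in the pool satisfies
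\begin{enumerate}
\item[(V1)] $v_{t,0}=1$ and $v_{t,R}=f_R(z_t)$;
\item[(V2)] $\gamma(\alpha_{t,i,b})=z_t^{i\leftarrow b}$ for all $i\in[n]$ and $b\in\{0,1\}$;
\item[(V3)] $v_{t,j}=\psi_j\big(z_{t,i},\,p_{j+1}(\alpha_{t,i,0}),\,p_{j+1}(\alpha_{t,i,1})\big)$ for all $j<R$, where $i=i(j)$.
\end{enumerate}

\begin{lemma}\label{lem:round}
The following hold for every pool.
\begin{itemize}
\item (Completeness) If $\Phi$ and all records in the pool are true, then there is a valid message $M$ such that $M(\rho)$ is true for every $\rho\in\F$.
\item (Soundness) If $\Phi$ is false and $M$ is valid, then for all but at most $\Delta$ elements $\rho\in\F$, the level of $M(\rho)$ is greater than the level of the pool.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $f_j\circ\gamma$ has degree at most $3n\cdot2nE=\Delta$ whenever $\gamma$ has degree less than $2nE$.

\textbf{(Completeness)} Choose $\gamma$ by interpolation so that (V2) holds, and let $p_j=f_j\circ\gamma$. Conditions (V1) and (V3) follow from Lemma~\ref{lem:arith}.

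\textbf{(Soundness)} Let $j$ be the level of the pool. Since $f_0=0$, (V1) gives $0\le j<R$. If $p_{j+1}$ were equal to $f_{j+1}\circ\gamma$, then (V2), (V3) and Lemma~\ref{lem:arith} would give $v_{t,j}=f_j(z_t)$ for all $t$, contrary to the choice of $j$. Hence $p_{j+1}-f_{j+1}\circ\gamma$ is a nonzero polynomial of degree at most $\Delta$. Unless $\rho$ is one of its roots, $M(\rho)$ has level at least $j+1$.
\end{proof}

The second lemma converts a long string into a sequence of short challenges, so that few strings yield only lucky challenges. It is a variant of the construction in~\cite{GUV09}, which is based on Parvaresh--Vardy codes~\cite{PV05}, and the proof follows theirs.

\begin{lemma}\label{lem:enc}
Let $\beta,g$ be positive integers with $5g\beta\le2^g$. For some $q\le5g\beta$, there is an explicit map $\Enc:\{0,1\}^\beta\to(\{0,1\}^{g^2})^q$ with the following property. For every $B\subseteq\{0,1\}^{g^2}$ with $|B|<2^g$, fewer than $2^g$ strings $s$ have all $q$ symbols of $\Enc(s)$ in $B$. Computing $\Enc$ amounts to evaluating $g$ polynomials of degree less than $q$ at $q$ points of $\F_{2^g}$.
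\end{lemma}

\begin{proof}
Let $k\ge3$ be the least power of three with $2k/3\ge\beta$. Then $k\le5\beta$. Let $q=gk$, and fix distinct $y_1,\dots,y_q\in\F_{2^g}$. For $s=(s_0,\dots,s_{\beta-1})$ and $0\le i<g$, define
\[
S_i(Y)=\sum_{u<\beta}s_u\,Y^{(2^iu\bmod k)}\in\F_2[Y].
\]
The $t$-th symbol of $\Enc(s)$ is $(S_0(y_t),\dots,S_{g-1}(y_t))\in\F_{2^g}^{\,g}$, viewed as a string of $g^2$ bits.

There are $2^g>|B|$ multilinear monomials in $g$ variables, so some nonzero multilinear polynomial $P$ over $\F_{2^g}$ vanishes on $B$. Suppose that all symbols of $\Enc(s)$ lie in $B$. Then $P(S_0(Y),\dots,S_{g-1}(Y))$ has degree less than $gk$ and has $gk$ roots, so it is the zero polynomial.

Let $\theta$ be a primitive $k$-th root of unity in the algebraic closure of $\F_2$. Since $S_i(\theta)=S_0(\theta)^{2^i}$, the element $S_0(\theta)$ is a root of $P(Y,Y^2,\dots,Y^{2^{g-1}})$. This is a nonzero polynomial of degree less than $2^g$ that does not depend on $s$. Finally, $2$ is a primitive root modulo every power of three, so $\theta$ has degree $2k/3\ge\beta$ over $\F_2$. Thus $S_0(\theta)$ determines $s$, and the bound follows.
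\end{proof}

The third lemma allows us to bound the dimension using a learner that takes advice.

\begin{lemma}\label{lem:advice}
Suppose that a deterministic learner takes $s$ bits of advice and that, for every sequence realizable by $\C$, it makes at most $m$ mistakes under some advice string. Then $\Ldim(\C)\le3(s+m)$.
\end{lemma}

\begin{proof}
Regard the $2^s$ advice strings as experts. The Weighted Majority algorithm~\cite{LW94} is deterministic and makes at most $(s+m)/\log(4/3)$ mistakes on any sequence on which one of the experts makes at most $m$.
\end{proof}

\subsection{The Reduction}\label{subsec:red}

Fix integers $T\ge2$ and $L\ge1$, to be chosen at the end. Let $g$ be the least positive integer with $2^g>12n^2(24n^2g^3T)^L$. Then $L<g=O(L\log(nTL))$. We use records and messages with the parameters
\[
E=2(24n^2g^3T)^L,\qquad \Delta=6n^2E<2^g,\qquad \F=\F_{2^{g^2}}.
\]
We identify $\F$ with $\{0,1\}^{g^2}$, so that a record occupies $(n+R+1)g^2\le4n^2g^2$ bits. For a message $M$ and a string $s$, let $M(\Enc(s))$ be the list of records obtained by applying $M$ to each symbol of $\Enc(s)$. The class is defined in Figure~\ref{fig:class}.

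\begin{figure}[ht]
\begin{framed}
\textbf{Indices.} Take the complete $T$-ary tree of height $L$. An index $a$ is an arbitrary bit string of the appropriate length, read as one \emph{initial record} followed by the block of the root. Blocks are laid out recursively.
\begin{itemize}
\item The block of a leaf is a single bit.
\item For an internal node $I$, $\body(I)$ is the concatenation of the blocks of its children. Then $\block(I)$ consists of $\body(I)$ followed by the \emph{records of $I$}, one for each symbol of $\Enc(\body(I))$.
\end{itemize}
Let $\pool(I)$ be the list of all records in $a$ that precede $\block(I)$, including the initial one.

\medskip
\textbf{Points.} A point $x$ consists of a leaf $u$, a string $\pi$ whose length is the number of bits that precede $\block(u)$, and a message $M_I$ for each of the $L$ internal nodes $I$ above $u$.

\medskip
\textbf{Labels.} We set $c_a(x)=1$ if and only if
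\begin{enumerate}
\item[(C1)] $a$ begins with $\pi$ followed by the bit $1$;
\item[(C2)] for every $I$ above $u$, the message $M_I$ is valid for $\pool(I)$;
\item[(C3)] for every $I$ above $u$, the records of $I$ are $M_I(\Enc(\body(I)))$.
\end{enumerate}
Strings that do not encode a point receive label $0$.
\end{framed}
\caption{The concept class. Pools, bodies and records are all read from the index $a$.}\label{fig:class}
\end{figure}

Let us check that this is well defined. Let $\ell_h$ be the length of a block at height $h$, so that $\ell_0=1$. A body at height $h$ has length $\beta=T\ell_{h-1}$, and hence
\[
\ell_h\le\beta+5g\beta\cdot4n^2g^2\le24n^2g^3T\cdot\ell_{h-1}.
\]
By induction, $5g\beta\le E<2^g$ at every height, as Lemma~\ref{lem:enc} requires. An index has at most $E$ bits, and so every pool has at most $E$ records.

\begin{lemma}\label{lem:class}
There is an absolute constant $c_0$ such that the class in Figure~\ref{fig:class} is described by a circuit $Q$ of size between $T^L$ and $T^L(ng)^{c_0L}$, which can be constructed in time polynomial in the latter bound. Furthermore,
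\begin{itemize}
\item (Completeness) if $\Phi$ is true, then $\Ldim(\C_Q)\ge T^L$;
\item (Soundness) if $\Phi$ is false, then $\Ldim(\C_Q)=O(gTLR)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(Size)} An index has at least $T^L$ bits, and a point has $E\cdot\poly(n,g)$ bits. For each of the $L$ heights, the circuit selects the block of the node $I$ above $u$ with a multiplexer. It also marks the records that belong to $\pool(I)$; these form an initial segment of the records of $a$. It then computes $\Enc(\body(I))$, and evaluates each of the $n+R+1$ polynomials of $M_I$ at these symbols and at all $\alpha_{t,i,b}$.

A polynomial of degree at most $\Delta$ can be evaluated at $\Delta$ given points by a division-free arithmetic circuit of size $\Delta\log^{O(1)}\Delta$~\cite[Chapters 8--10]{GG13}. A field operation costs $\poly(g)$ gates, and the fields can be constructed deterministically in time $\poly(g)$~\cite{Sho90}. The remaining checks take $\poly(n,g)$ gates per record. The total size is $E\cdot\poly(n,g)\le T^L(ng)^{c_0L}$.

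\medskip\noindent
\textbf{(Completeness)} For every pool of true records, fix a message as in Lemma~\ref{lem:round} and call it \emph{honest}. Given $\sigma\in\{0,1\}^{T^L}$, we fill in an index $a(\sigma)$ from left to right. The initial record is the true record with $z=0$. The $t$-th leaf receives the bit $\sigma_t$. The records of $I$ are $M_I(\Enc(\body(I)))$, where $M_I$ is the honest message for $\pool(I)$. By induction, all records are true, so the honest messages always exist.

Let $u$ be the $t$-th leaf, and let $\pi$ be the part of $a(\sigma)$ that precedes $\block(u)$. Then $\pi$ depends only on $\sigma_1,\dots,\sigma_{t-1}$. The same is true of the honest messages of the nodes above $u$, because their pools lie within $\pi$. Let $x_{\sigma_1\cdots\sigma_{t-1}}$ be the point formed by $u$, $\pi$ and these messages. For the index $a(\sigma)$, conditions (C2) and (C3) hold, and (C1) holds exactly when $\sigma_t=1$. Thus $\C_Q$ shatters a tree of depth $T^L$.

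\medskip\noindent
\textbf{(Soundness)} Fix a realizable sequence and an index $a$ that realizes it. Call an internal node $I$ \emph{advancing} if, in $a$, some record of $I$ has level greater than that of $\pool(I)$. Leaves are not advancing. If $I$ is to the left of $I'$ at the same height, then $\pool(I')$ contains both $\pool(I)$ and the records of $I$. The pools of the advancing nodes at one height therefore have distinct levels in $\{-1,\dots,R-1\}$. Let $U$ be the number of nodes that are advancing and have only advancing nodes above them. We have shown that
\begin{equation}\label{eq:U}
U\le L(R+1).
\end{equation}

We describe a learner with advice. It maintains a set $V$ of indices with $a\in V$, initially the set of all indices. On a point $x$, it predicts $1$ if $c_{a'}(x)=1$ for all $a'\in V$, and $0$ otherwise. Thus it errs only on points with label $1$. (If its advice runs out or is malformed, it predicts $0$ from then on.)

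Suppose that it errs on a point $x=(u,\pi,(M_I)_I)$. Call a node $I$ above $u$ \emph{conflicted} if some earlier mistake occurred on a point that also has a message for $I$, and that message is different from $M_I$. Let $I(x)$ be the highest node on the path from the root to $u$ that is conflicted or not advancing. Such a node exists, as $u$ is not advancing. The learner reads the height of $I=I(x)$ from $g$ bits of advice. It then determines all of $a$ up to the end of $\block(I)$, as follows.

If $I=u$, this part of $a$ is $\pi1$ by (C1). Otherwise, $\pi$ contains everything that precedes $\block(I)$, including $\pool(I)$. We claim that the learner can compute a set $B\subseteq\F$ of size at most $\Delta$ that contains every symbol of $\Enc(\body(I))$.
\begin{itemize}
\item Suppose that $I$ is conflicted, which the learner can recognize, and let $M'\ne M_I$ be the earlier message. Both points have label $1$, so (C3) gives $M'(\rho)=M_I(\rho)$ for every symbol $\rho$. Two distinct messages agree on at most $\Delta$ elements of $\F$. Let $B$ be the set of these elements.
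\item Otherwise, $I$ is not advancing. By (C3), for every symbol $\rho$, the level of $M_I(\rho)$ is at most that of $\pool(I)$. By (C2) and the soundness part of Lemma~\ref{lem:round}, at most $\Delta$ elements of $\F$ have this property. Let $B$ be the set of these elements.
\end{itemize}
Since $\Delta<2^g$, Lemma~\ref{lem:enc} leaves fewer than $2^g$ candidates for $\body(I)$. The learner identifies the right one with $g$ more bits of advice, and obtains the records of $I$ from (C3).

In all cases, the learner now keeps in $V$ only those $a'$ that agree with $a$ up to the end of $\block(I)$ and satisfy $c_{a'}(x)=1$.

We next show that different mistakes have different nodes $I(x)$. Suppose that the learner errs on $x$ and later on $x'$, and that $I(x)=I(x')=I$. No node above $I$ is conflicted when $x'$ arrives, so $x$ and $x'$ have the same messages at these nodes. Consider any $a'$ that is in $V$ at that time. For the point $x'$, conditions (C1) and (C2) depend only on the part of the index up to the end of $\block(I)$. So does (C3) at the nodes in the subtree rooted at $I$. These conditions hold for $a$, and hence for $a'$. At the nodes above $I$, condition (C3) is the same for $x'$ as for $x$, and it holds for $a'$ because $c_{a'}(x)=1$. Thus $c_{a'}(x')=1$ for all $a'\in V$. The learner therefore predicts $1$ on $x'$, a contradiction.

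Every node above $I(x)$ is advancing. So $I(x)$ is either the root or a child of one of the $U$ nodes counted in~\eqref{eq:U}. The learner thus makes at most $1+TU$ mistakes and reads at most $2g$ bits of advice for each. By Lemma~\ref{lem:advice},
\begin{equation}\label{eq:sound}
\Ldim(\C_Q)\le3(2g+1)(1+TU).
\end{equation}
Together with~\eqref{eq:U}, this gives the claimed bound.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main-red}]
Let $\kappa=\lceil3c_0/\eps\rceil$, $\mu=n\lceil\log D\rceil$ and $T=\mu^\kappa$. Let $L$ be the least integer with $T^L\ge D$. Then $L\le\mu$ and $g=O(\kappa\mu\log\mu)$. By padding $\Phi$, we may assume that $n$ exceeds a constant depending on $\kappa$, so that $ng\le\mu^3$. Hence $(ng)^{c_0L}\le T^{\eps L}$, and the circuit of Lemma~\ref{lem:class} has size
\[
D\le N\le T^{(1+\eps)L}\le(DT)^{1+\eps}=D^{1+\eps}\mu^{O(1)}.
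\]
Its dimension is at least $T^L\ge D$ if $\Phi$ is true, and at most $O(gTLR)=\mu^{O(1)}$ if $\Phi$ is false. The constants in the exponents depend only on $\eps$.
\end{proof}

\section{Hardness of Approximation}\label{sec:approx}

The inapproximability results follow by choosing $D$ in Theorem~\ref{thm:main-red}. For PSPACE-hardness, we take $D$ to be a large polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:inapprox}]
Apply Theorem~\ref{thm:main-red} with parameter $\eps/2$. Let $D=n^k$, where the constant $k$ is large enough that $(n\log D)^c\le D^{\eps/2}$ for all large $n$. The reduction runs in polynomial time, and $D\le N\le D^{1+\eps}$. If $\Phi$ is true, the dimension is at least $D\ge N^{1/(1+\eps)}\ge N^{1-\eps}$. If $\Phi$ is false, it is at most $D^{\eps/2}\le N^\eps$.
\end{proof}

For the larger gap, we take $D$ to be subexponential.

\begin{lemma}\label{lem:subexp}
For all $\eps,\delta\in(0,1)$, there is a constant $C$ such that TQBF reduces to $(N^{1-\eps},\log^CN)$-Gap $\Ldim$ in time $2^{O(n^{\delta/2})}$.
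\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:main-red} with parameter $\eps/2$ and $D=2^{\lceil n^{\delta/2}\rceil}$. For large $n$, we again have $D\le N\le D^{1+\eps}$, which settles the YES case. In the NO case, the dimension is at most $n^{2c}\le(\log N)^{4c/\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}, item 1]
Composing a polynomial-time algorithm for the gap problem with Lemma~\ref{lem:subexp} would solve TQBF in time $2^{O(n^{\delta/2})}$.
\end{proof}

\section{Hardness of Online Learning}\label{sec:learn}

Our lower bounds apply to learners with a very weak guarantee. Say that a learner is an \emph{$(r,m)$-learner}, where $r$ and $m$ are functions of $N$, if the following holds for every circuit $Q$ of sufficiently large size $N$ with $\Ldim(\C_Q)\le r$: on each realizable sequence of length at most $N$, it makes at most $m$ mistakes in expectation.

Such a learner does not directly yield an estimate of the dimension, because a sequence on which it does badly may be hard to find. This is the obstacle identified in~\cite{MR17,Man23}. We overcome it in two steps. We first let Merlin supply the sequence, which collapses $\PSPACE$ to $\MA$. We then use this collapse to build new classes, on which the same learner is forced to solve TQBF.

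\subsection{From a Learner to a Merlin--Arthur Protocol}

\begin{lemma}\label{lem:ma}
Suppose that there is an efficient $(r,m)$-learner with oracle $\mathcal O$. Let $D$ be a positive integer that Arthur can compute, with $40m\le D\le N$. Then $(D,r)$-Gap $\Ldim$ has a Merlin--Arthur protocol in which Arthur uses $\mathcal O$.
\end{lemma}

\begin{proof}
Merlin sends an index $a$ and $D$ points. Arthur labels the points by $c_a$, runs the learner on this sequence, and accepts if it makes at least $D/4$ mistakes.

\textbf{(Completeness)} Follow a uniformly random path in a shattered tree of depth $D$. Each label is uniform and independent of the prediction, so the learner makes $D/2$ mistakes in expectation. Hence some fixed path forces at least $D/2$ mistakes in expectation over the learner's coins. As there are at most $D$ mistakes, Arthur accepts this path with probability at least $1/3$.

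\textbf{(Soundness)} The sequence is realizable whatever Merlin sends. By Markov's inequality, Arthur accepts with probability at most $4m/D\le1/10$.

Repeating Arthur's test amplifies this gap.
\end{proof}

Applying Theorem~\ref{thm:inapprox} with parameter $\eps/2$, and taking $D=\lceil N^{1-\eps/2}\rceil$, we obtain the following.

\begin{corollary}\label{cor:ma}
If there is an efficient $(N^\eps,N^{1-\eps})$-learner with oracle $\mathcal O$ for some $\eps\in(0,1)$, then $\PSPACE\subseteq\MA^{\mathcal O}$. In particular, if $\mathcal O\in\PH$, then $\PH=\PSPACE$.
\end{corollary}

The last sentence holds because the inclusion $\MA\subseteq\Sigma_2^p$ relativizes.

\begin{proof}[Proof of Theorem~\ref{thm:exp}, item 2]
Take $C$ from Lemma~\ref{lem:subexp} with parameters $\eps/2$ and $\delta$; this $C$ also works for item 1. By Lemma~\ref{lem:ma}, a learner as in the statement would place $(N^{1-\eps/2},\log^CN)$-Gap $\Ldim$ in some level of $\PH$. Then TQBF could be solved in time $2^{O(n^{\delta/2})}$ with a constant number of alternations. For the last assertion, note that a mistake bound of $2^{d^{o(1)}}$ is at most $N^{o(1)}$ when $d\le\log^CN$.
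\end{proof}

\subsection{Removing Merlin}

The next lemma combines the learner with the downward and random self-reducibility of $f_0,\dots,f_R$, in the manner of~\cite{IW01,TV07}. As in~\cite{BKST25}, the classes that we give to the learner have a single nontrivial concept, which is determined by hard-to-find certificates.

\begin{lemma}\label{lem:bpp}
If there is an efficient $(N^\eps,N^{1-\eps})$-learner for some $\eps\in(0,1)$, then $\BPP=\PSPACE$.
\end{lemma}

\begin{proof}
We give a randomized polynomial-time algorithm that decides a formula $\Phi$ of sufficiently large size $n$. Let $\K=\F_{2^w}$, where $3n+2\le2^w=O(n)$.

\medskip\noindent
\textbf{(Certificates)} Given $\Phi$, $j$, $z\in\K^n$ and $v\in\K$, we can test whether $f_j(z)=v$ in polynomial space. By Corollary~\ref{cor:ma}, this problem is in $\MA$. Repeat Arthur's test until its error is small enough for a union bound over all $(j,z,v)$ and all messages of Merlin, and then fix his coins at random. This gives a deterministic circuit $W$ of size $\poly(n)$ such that, with probability at least $0.99$,
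\[
f_j(z)=v\quad\Longleftrightarrow\quad W(j,z,v,y)=1\text{ for some }y
\]
holds for all $j,z,v$ simultaneously. Assume from now on that it does.

\medskip\noindent
\textbf{(The classes)} For $j<R$ and $\bar z=(z_1,\dots,z_D)\in(\K^n)^D$, define a circuit $Q_{j,\bar z}$ as follows. Its indices are tuples $(v_t,y_t)_{t\in[D]}$, and its points are pairs $(t,i)\in[D]\times[w]$. If $W(j,z_{t'},v_{t'},y_{t'})=1$ for all $t'\in[D]$, it outputs the $i$-th bit of $v_t$. Otherwise it outputs $0$.

The class contains the concept $h$ that maps $(t,i)$ to the $i$-th bit of $f_j(z_t)$. Its only other possible member is the zero function, so its Littlestone's Dimension is at most one. The size of the circuit is between $Dw$ and $Dn^{c_1}$, for a constant $c_1$ independent of $D$. Let $\eta=1/(1000R(3n+1))$, and choose $D=\poly(n)$ so that $(Dn^{c_1})^{1-\eps}\le\eta D$. When all points are presented in lexicographic order with their labels under $h$, the learner makes at most $\eta D$ mistakes in expectation.

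\medskip\noindent
\textbf{(Predicting $f_j$)} A \emph{hint for $f_j$} consists of a uniformly random $t\in[D]$, independent uniform vectors $z_{t'}\in\K^n$ for $t'\ne t$, and the values $f_j(z_{t'})$ for $t'<t$. Given a hint and an input $z$, set $z_t=z$ and run the learner on $Q_{j,\bar z}$. Give it the points $(t',i)$ with $t'<t$ together with their true labels. Then give it $(t,1),\dots,(t,w)$, each time reporting its own prediction as the label, and output these $w$ predictions.

The output differs from $f_j(z)$ only if the learner, run with the same coins on the correctly labeled sequence, errs on some point $(t,i)$. If $z$ is uniform, then $t$ is independent of $\bar z$, so this has probability at most $\eta$. Call a hint \emph{good} if, with this hint fixed, the error probability for uniform $z$ is at most $1/(10(3n+1))$. By Markov's inequality, a hint is good with probability at least $1-1/(100R)$.

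With a good hint, we can compute $f_j$ at \emph{every} $z$. Pick a uniform $z'\in\K^n$, predict $f_j(z+\lambda z')$ for $3n+1$ distinct nonzero $\lambda\in\K$, and interpolate to $\lambda=0$. Each queried point is uniform and $f_j$ has degree at most $3n$, so the result is correct with probability at least $0.9$. Repetition reduces the error to $2^{-n}$. This procedure needs no access to $f_0,\dots,f_R$ other than the hint, and its running time is a polynomial that does not depend on $j$.

\medskip\noindent
\textbf{(The algorithm)} We sample hints for $j=R-1,R-2,\dots,0$ in turn. A hint for $f_j$ requires fewer than $D$ values of $f_j$. By Lemma~\ref{lem:arith}, each is obtained from two values of $f_{j+1}$, which we compute directly if $j+1=R$ and from the previous hint otherwise. At the end, we output $f_0(0)$. The total time is polynomial, and the error probability is at most $0.01+0.01+(2RD+1)2^{-n}<1/3$.
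\end{proof}

\subsection{Proof of Theorem~\ref{thm:learn}}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
The predictions of the Standard Optimal Algorithm are determined by $Q$, the labeled history and the current point. They can be computed in polynomial space, by searching for shattered trees with a recursion of depth at most $N$. Under (i), we can therefore compute the $t$-th prediction in time $\poly(N,t)$ with error probability at most $2^{-t}$. These errors add at most one to the expected number of mistakes, which proves (ii). Clearly (ii) implies (iii).

A learner as in (iii) is an $(N^{\eps/3},N^{1-\eps/3})$-learner, since $N^{1-\eps}(N^{\eps/3}+1)\le N^{1-\eps/3}$ for large $N$. Thus (iii) implies (i) by Lemma~\ref{lem:bpp}, and the statement about oracles follows from Corollary~\ref{cor:ma}.
\end{proof}

The same argument applies in the agnostic setting. There the labels are arbitrary, and the \emph{regret} is the expected number of mistakes minus the number made by the best concept. With unlimited computation, regret $O(\sqrt{\Ldim(\C_Q)\cdot t})$ is achievable over $t$ rounds~\cite{ABD21}. The standard bound that uses only the size of the class is $O(\sqrt{Nt})$~\cite{LW94}.

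\begin{corollary}\label{cor:regret}
Let $\eps\in(0,1/2)$. If an efficient learner has regret at most $N^{1/2-\eps}\sqrt{(\Ldim(\C_Q)+1)\,t}$ for all $Q$ and $t$, then $\BPP=\PSPACE$. If such a learner exists with an oracle in $\PH$, then $\PH=\PSPACE$.
\end{corollary}

\begin{proof}
On a realizable sequence, the regret is the expected number of mistakes. For $t\le N$ and $\Ldim(\C_Q)\le N^{\eps/2}$, it is at most $\sqrt2\,N^{1-3\eps/4}$. So we have an $(N^{\eps/2},N^{1-\eps/2})$-learner, to which Lemma~\ref{lem:bpp} and Corollary~\ref{cor:ma} apply.
\end{proof}

\section{Hardness for Classes of VC Dimension One}\label{sec:vc1}

To prove Theorem~\ref{thm:vc1}, we store the messages in the index, which gives the class a tree structure. A stored message is longer than its pool, so the pools have to be made smaller. This weakens the soundness, but the gap is still an arbitrarily large polynomial.

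\begin{proof}[Proof of Theorem~\ref{thm:vc1}]
We make three changes to Figure~\ref{fig:class}.
\begin{enumerate}
\item For an internal node $I$, $\block(I)$ now consists of a message, then $\body(I)$, then the records of $I$.
\item The list $\pool(I)$ now consists of the initial record and the records of the left siblings of $I$ (but not those of their descendants).
\item A point is now just a pair $(u,\pi)$. In (C2) and (C3), $M_I$ is the message stored in $\block(I)$, which is part of $\pi$.
\end{enumerate}
Suppose that each node at height $h$ has $q_h$ records. Its pool then has at most $E_h=1+Tq_h$ records, and we define the messages at this height with $E_h$ in place of $E$. Since $q_h\le5gT\ell_{h-1}$, the block lengths satisfy $\ell_h\le(ngT)^{O(1)}\ell_{h-1}$. Hence some $g=O(L\log(nTL))$ satisfies $2^g>6n^2E_h$ and $2^g\ge5gT\ell_{h-1}$ for all $h$, so that Lemmas~\ref{lem:round} and~\ref{lem:enc} apply as before. Let $L=\lceil3C\rceil$, $T=(R+1)^L$ and $d=T^3$. As $L$ is a constant, the circuit can be constructed in time $\poly(n)$.

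\medskip\noindent
\textbf{(Completeness)} The argument of Lemma~\ref{lem:class} applies, with the honest messages written into $a(\sigma)$. It gives dimension at least $T^L\ge d^C$.

\medskip\noindent
\textbf{(Soundness)} We keep the definitions of advancing nodes, of $U$ and of the learner. The proof of~\eqref{eq:sound} is unchanged: the only property of $\pool(I)$ that it uses is that it precedes $\block(I)$. (The message stored in $\block(I)$ is read from $\pi$, and no node is ever conflicted.) The argument for~\eqref{eq:U} now applies only to siblings, and shows that each node has at most $R+1$ advancing children. Hence $U\le L(R+1)^L=LT$. By~\eqref{eq:sound}, the dimension is $O(gLT^2)$, which is at most $d$ for large $n$.

\medskip\noindent
\textbf{(VC Dimension)} For a point $x$, let $S_x=\{a: c_a(x)=1\}$. We claim the following.
\begin{quote}
$(\ast)$ If $x=(u,\pi)$ and $x'=(u',\pi')$, where $u'$ is equal to $u$ or to its left, then $c_a(x')$ is the same for all $a\in S_x$.
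\end{quote}
Indeed, all $a\in S_x$ begin with $\pi1$. This determines (C1) and (C2) for $x'$. It also determines (C3) at the nodes above $u'$ that are not above $u$, since their blocks lie within $\pi$. At the nodes above both leaves, (C3) is the same condition for $x'$ as for $x$, so it holds throughout $S_x$. This proves $(\ast)$. It follows that no two points receive all four labelings.

\medskip\noindent
\textbf{(ERM)} For a point $x=(u,\pi)$, define an index $a_x$ as follows. Start with $\pi1$ and pad with zeros. Then overwrite the records of the nodes above $u$, from the lowest node to the root, so that (C3) holds. If $S_x\ne\emptyset$, then $a_x\in S_x$, because (C2) depends only on $\pi$. Also, by (C1), $a_x$ gives label $0$ to every point whose leaf is to the right of $u$.

Now consider any sample and any index $a$. If $c_a$ is zero on the sample, then it agrees there with the all-zero index. Otherwise, among the sample points with $c_a(x)=1$, let $x$ be one whose leaf is rightmost. By $(\ast)$ and the previous paragraph, $c_{a_x}$ agrees with $c_a$ on the whole sample. So ERM only has to try the all-zero index and one index $a_x$ for each sample point.

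\medskip\noindent
\textbf{(Learners)} Suppose that a learner with oracle $\mathcal O$ has mistake bound $O((\Ldim(\C_Q)+1)^{k})$ on these classes. Take $C=k+1$. The protocol in Lemma~\ref{lem:ma} runs the learner only on its input class, so it applies with $D=\lceil d^C\rceil$ and $m=O(d^k)$. This gives $\PSPACE\subseteq\MA^{\mathcal O}$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

For classes described by circuits, we have shown that estimating the optimal mistake bound and approximately achieving it are both as hard as PSPACE, for essentially every nontrivial factor. The corresponding tasks in PAC learning can be carried out in AM and with an NP oracle, respectively. Thus, although bicliques account for the hardness of both dimensions in~\cite{Man23}, Littlestone's Dimension has a further source of hardness that is present even at VC Dimension one.

Our results do not address Question~\ref{q:learn} in the explicit model, where it was originally asked. The matrices of our classes have exponential size, and an algorithm that is allowed to read them has time to decide $\Phi$ directly. Within the circuit model, two quantitative questions remain. First, can the factor $N^{1-\eps}$, or the gap in Theorem~\ref{thm:exp}, be attained at VC Dimension one? Second, how small can the constant $C$ in Theorem~\ref{thm:exp} be? For $C=1$ the gap problem is in NP, since a shattered tree of depth $\lfloor\log N\rfloor+1$ is a witness of polynomial size.

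\end{document}
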